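\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\bC}{\mathbf C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{esssup}

\begin{document}

\title{\bf Sharp Conditions for the Weak Maximum Principle\\ for Strongly Coupled Elliptic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhang proved that weak solutions of a strongly coupled isotropic elliptic system with bounded Dirichlet data are bounded if certain ratios of minors of the coefficient matrix are Lipschitz. They conjectured that this hypothesis is superfluous. We show that the conjecture holds if and only if there are at most two space variables or only one equation, and we determine how regular the ratios must be. In dimension $m\ge3$, the class $W^{1,p}$ suffices exactly when $p\ge m$, and a modulus of continuity $\omega$ suffices exactly when $\omega(t)=O(|\log t|^{-1/2})$. A bound independent of the energy of the boundary data holds exactly when $\omega$ is square Dini. All our counterexamples have two equations and a symmetric coefficient matrix.
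\end{abstract}

\section{Introduction}

Let $m\ge2$, $n\ge1$, and let $\Omega\subset\R^m$ be a bounded Lipschitz domain with boundary $\Gamma$. This paper concerns the isotropic elliptic system
\begin{equation}\label{iso}
-\dv(A\nabla y)+\bC\cdot\nabla y+Dy=f\ \text{ in }\Omega,\qquad y=g\ \text{ on }\Gamma,
\end{equation}
and its anisotropic version
\begin{equation}\label{gen}
\cL y+\bC\cdot\nabla y+Dy=f\ \text{ in }\Omega,\qquad y=g\ \text{ on }\Gamma,\qquad
\cL y=-\sum_{p,q=1}^m(A_{pq}y_{x_p})_{x_q}.
\end{equation}
The unknown $y$ has values in $\R^n$. The coefficients $A$, $A_{pq}$, $D$ are real $n\times n$ matrix functions, and $(\bC\cdot\nabla y)^i=\sum_jC^{ij}\cdot\nabla y^j$. We ask when bounded boundary values force a weak solution to be bounded.

For one equation, the De Giorgi--Nash--Moser theory requires only measurable coefficients. De Giorgi's example \cite{DG} shows that this is false for \eqref{gen}, and there are similar examples for one anisotropic equation with complex coefficients \cite{MNP,Fr}. Liu and Zhang \cite[Theorem 2.1]{LZ} proved boundedness for \eqref{iso} under the hypothesis
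\begin{equation}\label{LZ}
T:=A^{-1}/(A^{-1})_{11}\in W^{1,\infty}(\Omega).
\end{equation}
Up to sign, the entries of $T$ are the ratios $\det B^{ij}/\det B$ of their paper. They conjectured \cite[Remark 2.2]{LZ} that \eqref{LZ} can be dropped.

Several other results bear on this question. Small perturbations of a real scalar operator satisfy H\"older estimates in the interior and on boundary portions where the solution vanishes \cite{Au,HK,KK}. Such estimates do not control a solution whose boundary values are merely bounded. Bounds of the latter kind are called Agmon--Miranda maximum principles; see the survey \cite{KM}. Hofmann and Zhang \cite{HZ} proved one in the half-space for small complex perturbations of real symmetric coefficients independent of the transversal variable. They derived it from the solvability of the $L^2$ Dirichlet problem, a subject in which square Dini and Carleson conditions are familiar \cite{FJK,FKP,AA}. In the negative direction, a sign-changing conductivity with a conical interface in $\R^3$ can have solutions of size $|x|^{-1/2}$. The limiting absorption analysis of these singularities in \cite{BCR} implicitly gives unbounded finite energy solutions of \eqref{iso}, for a nonsymmetric $A$ that jumps across a cone.

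Here we decide the conjecture for all $m$ and $n$, including the variational case $A=A^\top$. We also find the optimal substitute for \eqref{LZ}, both among Sobolev spaces and among moduli of continuity. In particular, boundedness can fail for a continuous symmetric $A$ that is arbitrarily close to the identity. For the positive result we regularize the matrix multiplier of \cite{LZ} and combine it with a scalar Green function. No $L^p$ solvability is used, and the elliptic measure of the scalar operator may be singular. For the negative results we use rotating solutions, an idea present in \cite{Fr,Mo}. Near the boundary we combine it with lacunary layers, as in the constructions of singular elliptic measures \cite{MM,FKP}, and in the interior with lamination.

Section 2 states the results and Section 3 prepares the tools. The maximum principle is proved in Section 4, and the optimality of the moduli of continuity in Section 5. Section 6 gives an example with an interior singularity.

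\section{Statement of the main results}

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and put $\Omega_r(x)=\Omega\cap B_r(x)$. Throughout, the principal coefficients are bounded and measurable, and for some $\rho>0$,
\[
\sum_{p,q}A_{pq}(x)\xi_p\cdot\xi_q\ge\rho\sum_p|\xi_p|^2,\qquad \xi_1,\dots,\xi_m\in\R^n .
\]
System \eqref{iso} is the case $A_{pq}=\delta_{pq}A$. As in \cite{LZ}, we assume that for some $\theta\in(m,\infty)$,
\[
\bC\in L^\theta(\Omega),\qquad D,f\in L^{\theta/2}(\Omega),\qquad g\in H^1(\Omega),\qquad M:=\esssup_\Gamma|g|<\infty .
\]
A weak solution is a function $y\in g+H^1_0(\Omega;\R^n)$ satisfying the system in distributions.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The space $C^\omega(\overline\Omega)$ consists of the functions with $|h(x)-h(x')|\le C\omega(|x-x'|)$ for some $C$. Our structural assumption is the following.

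\medskip\noindent{\bf (H$_\omega$)} {\it We have $A_{pq}=a_{pq}P$, where the symmetric $m\times m$ matrix $a=(a_{pq})$ and the possibly nonsymmetric $n\times n$ matrix $P$ are bounded, measurable and uniformly positive definite. Moreover $T:=P^{-1}=T_1+T_2$, where $T_2\in C^\omega(\overline\Omega)$, $T_1\in H^1(\Omega)$, and
\begin{equation}\label{morrey}
\mu(r):=\sup_{x\in\overline\Omega,\ 0<s\le r}s^{2-m}\int_{\Omega_s(x)}|\nabla T_1|^2\longrightarrow0\qquad(r\to0).
\end{equation}}

By H\"older's inequality, every $T_1\in W^{1,m}(\Omega)$ satisfies \eqref{morrey}. We consider two conditions on $\omega$, the second of which implies the first:
\begin{gather}
\limsup_{t\to0}\ \omega(t)^2\log(1/t)<\infty,\label{log}\\
\int_0^1\omega(t)^2\,\frac{dt}t<\infty.\label{dini}
\end{gather}

\begin{theorem}\label{T1}
Let $y$ be a weak solution of \eqref{gen}.

{\rm(i)} Suppose either that $m=2$, or that {\rm(H$_\omega$)} and \eqref{log} hold. Then
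\[
\esssup_\Omega|y|\le C\big(M+\|g\|_{H^1(\Omega)}+\|f\|_{\theta/2}+\|y\|_2\big).
\]

{\rm(ii)} Suppose that {\rm(H$_\omega$)} and \eqref{dini} hold. Then
\[
\esssup_\Omega|y|\le C\big(M+\|f\|_{\theta/2}+\|y\|_2\big).
\]
The constant depends only on $m,n,\theta,\Omega$, the ellipticity constants, the norms of the coefficients and, under {\rm(H$_\omega$)}, on $\omega$, $\mu$ and the $C^\omega$ norm of $T_2$. If the problem with $f=g=0$ has only the zero solution, then $\|y\|_2$ can be omitted from both estimates. In that case $C$ also depends on the norm of the solution operator $H^{-1}\to H_0^1$.
\end{theorem}

\begin{remark}
For \eqref{iso}, take $P=(A^{-1})_{11}A$ and $a=I/(A^{-1})_{11}$. Then $T$ is the matrix in \eqref{LZ}. Thus $W^{1,\infty}$ in \cite[Theorem 2.1]{LZ} can be replaced by $W^{1,m}+C^\omega$, with $\omega(t)=|\log t|^{-1/2}$ near $0$. The coercivity condition of \cite{LZ} is needed only to bound the solution operator. Their Theorem 2.2 is covered as well. In their notation, its hypothesis gives $E^\top A_{pq}=f_{pq}V$, so (H$_\omega$) holds with the Lipschitz matrix $T=V^{-1}E^\top$.
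\end{remark}

Our second result shows that neither \eqref{log} nor \eqref{dini} can be weakened.

\begin{theorem}\label{T2}
Let $m,n\ge2$ and $0<\eta<1/2$, and let $\omega$ be a modulus. Suppose that $B_1(0)\cap\{x_m>0\}\subset\Omega\subset\{x_m>0\}$; the domain may be smooth. In each of the following cases there is a symmetric $A\in C^\omega(\overline\Omega)\cap C^\infty(\Omega)$ with $|A-I|\le\eta$ and with the stated property.

{\rm(i)} If $m\ge3$ and \eqref{log} fails, then $\dv(A\nabla y)=0$ has an unbounded solution $y\in H^1(\Omega;\R^n)$ whose trace on $\Gamma$ is continuous.

{\rm(ii)} If \eqref{dini} fails, then $\dv(A\nabla y)=0$ has solutions $Y_k\in H^1(\Omega;\R^n)$ with continuous traces such that $\max_\Gamma|Y_k|\to0$ and $\inf_k\|Y_k\|_\infty>0$.
\end{theorem}

The third result shows that $W^{1,m}$ cannot be replaced by $\bigcap_{p<m}W^{1,p}$, and that boundedness of $\mu$ cannot replace \eqref{morrey}.

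\begin{theorem}\label{T3}
Let $m\ge3$, $n\ge2$ and $q>2m/(m-2)$. There is a bounded, symmetric, uniformly positive definite $A\in C^\infty(\R^m\setminus\{0\})$ with $|\nabla A(x)|\le C/|x|$ such that $\dv(A\nabla y)=0$ has a solution $y\in H^1_{\rm loc}(\R^m;\R^n)$ that is not in $L^q$ near the origin.
\end{theorem}

Multiplying this $y$ by a cutoff gives an unbounded solution of \eqref{iso} in any domain containing the origin, with $\bC=0$, $D=0$, $g=0$ and $f\in C_c^\infty$. In Theorems \ref{T2} and \ref{T3}, the matrix $T$ of \eqref{LZ} has the same regularity as $A$. On the other hand, $T=1$ when $n=1$, and $H^1\subset L^\infty$ in one space dimension. We obtain the following answer to the conjecture.

\begin{corollary}
Hypothesis \eqref{LZ} can be dropped from \cite[Theorem 2.1]{LZ} if and only if $m\le2$ or $n=1$. The same is true within the class of symmetric matrices $A$.
\end{corollary}

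\begin{remark}
The counterexamples are also instances of \eqref{gen}. We do not claim that \eqref{log} or \eqref{dini} is sufficient for anisotropic systems without the product structure in (H$_\omega$).
\end{remark}

\section{Some preliminaries}

Let $\delta$ denote the distance to the boundary. We use Hardy's inequality $\|\varphi/\delta\|_2\le C\|\nabla\varphi\|_2$ for $\varphi\in H^1_0(\Omega)$. Let $Z$ be open, $\zeta\in C_c^\infty(Z)$, and let $w\in H^1(\Omega\cap Z)$ solve $\cL w=0$. Testing this equation with $\zeta\varphi$ and applying Hardy's inequality gives
\begin{equation}\label{cut}
|\langle\cL(\zeta w),\varphi\rangle|\le C\big\|(|w|+\delta|\nabla w|)\nabla\zeta\big\|_2\|\nabla\varphi\|_2,\qquad\varphi\in H^1_0(\Omega).
\end{equation}

For $x\in\overline\Omega$ and $R\le\diam\Omega$, a \emph{local solution} for $\cL$ in $\Omega_R(x)$ is an $H^1$ solution of $\cL v=0$ there that vanishes on $\Gamma\cap B_R(x)$. We write $L=-\dv(a\nabla)$ for the scalar operator associated with (H$_\omega$). The first two lemmas are classical.

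\begin{lemma}[\cite{Me}, {\cite[Chapter V]{Gi}}]\label{meyers}
There is $p_0>2$ such that local solutions for $\cL$ satisfy
\[
R^{-m/p_0}\|\nabla v\|_{L^{p_0}(\Omega_{R/2}(x))}\le CR^{-m/2}\|\nabla v\|_{L^2(\Omega_R(x))},
\]
and such that $\|\nabla w\|_{p_0}\le C\|\cL^*w\|_2$ whenever $w\in H^1_0(\Omega)$ and $\cL^*w\in L^2(\Omega)$.
\end{lemma}

\begin{lemma}[{\cite[Chapter 8]{GT}, \cite[Chapter 3]{LU}}]\label{scalar}
For some $\alpha\in(0,1)$, local solutions for $L$ satisfy
\begin{equation}\label{decay}
\|\nabla v\|_{L^2(\Omega_r(x))}\le C(r/R)^{\frac m2-1+\alpha}\|\nabla v\|_{L^2(\Omega_R(x))},\qquad r\le R.
\end{equation}
Further, let $U\subset\Omega$ be a Lipschitz domain with
\begin{equation}\label{thick}
|B_r(\hat x)\setminus U|\ge c_0r^m\qquad(\hat x\in\partial U,\ r>0).
\end{equation}
If $v\in H^1_0(U)$ and $|Lv|\le1$, then $v\in C(\overline U)$, and for $\hat x\in\partial U$ and $r\le R$,
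\begin{equation}\label{bdry}
\sup_{U\cap B_r(\hat x)}|v|\le C(r/R)^\alpha\big(R^{-m/2}\|v\|_{L^2(U\cap B_{2R}(\hat x))}+R^2\big).
\end{equation}
The constants in \eqref{bdry} depend on $U$ only through $c_0$.
\end{lemma}

We also use local boundedness and the Harnack inequalities for $L$, and the following iteration lemma \cite[Chapter III, Lemma 2.1]{Gi}. Let $E\ge0$ be nondecreasing, let $0<b<b'$, and suppose that
\[
E(r)\le C_0\big[(r/R)^{b'}+\e\big]E(R)+KR^b\qquad(r\le R\le R_0).
\]
If $\e$ is small in terms of $C_0,b,b'$, then $E(r)\le C[(r/R)^bE(R)+Kr^b]$.

Put $\sigma=1-m/\theta$ and $q_0=2\theta/(\theta-2)$, so that $m/q_0=m/2-1+\sigma$. Sobolev's inequality reads
\begin{equation}\label{sob}
\|\varphi\|_{L^{q_0}(B_r)}\le Cr^\sigma\big(\|\nabla\varphi\|_{L^2(B_r)}+r^{-1}\|\varphi\|_{L^2(B_r)}\big).
\end{equation}
The next lemma is a standard perturbation argument; compare \cite{Au,KK}.

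\begin{lemma}\label{holder}
Suppose that $m=2$ or that {\rm(H$_\omega$)} holds for some modulus $\omega$.

{\rm(a)} If $\cL v=0$ in $B_r(x)\subset\Omega$, then $v$ is continuous and $|v(x)|^2\le Cr^{-m}\int_{B_r(x)}|v|^2$.

{\rm(b)} Let $z\in H^1_0(\Omega)$ solve $\cL z+\bC\cdot\nabla z+Dz=F$, where
\begin{equation}\label{F}
|\langle F,\varphi\rangle|\le Kr^{m/q_0}\|\nabla\varphi\|_2\qquad\big(x\in\overline\Omega,\ r\le\diam\Omega,\ \varphi\in H^1_0(\Omega_r(x))\big).
\end{equation}
Then $\|z\|_\infty\le C(K+\|z\|_2)$. In particular, solutions of $\cL y=0$ with Lipschitz boundary data are bounded.
\end{lemma}

\begin{proof}
We first show that \eqref{decay} holds for $\cL$ with some exponent $\alpha'>0$. For $m=2$ this follows from Lemma \ref{meyers} and H\"older's inequality. Under (H$_\omega$), let $\bar P$ be the mean of $P$ on $\Omega_{R/2}=\Omega_{R/2}(x)$. Since $|P(x')-P(x'')|\le C|T(x')-T(x'')|$, Poincar\'e's inequality gives
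\[
R^{-m}\int_{\Omega_{R/2}}|P-\bar P|^2\le C\big(\mu(CR)+\omega(R)^2\big).
\]
Let $h\in v+H_0^1(\Omega_{R/2})$ solve $Lh=0$ componentwise. Then $h$ also solves the system with coefficients $a_{pq}\bar P$. By Lemma \ref{meyers} and the boundedness of $P$,
\[
\|\nabla(v-h)\|_{L^2(\Omega_{R/2})}\le C\|(P-\bar P)\nabla v\|_{L^2(\Omega_{R/2})}\le o(1)\|\nabla v\|_{L^2(\Omega_R)}
\]
as $R\to0$, uniformly in $x$. Apply \eqref{decay} to $h$ and use the iteration lemma. This proves the claim with $\alpha'=\alpha/2$. Part (a) follows from Caccioppoli's inequality and Morrey's growth theorem.

For (b), put $K'=K+\|z\|_2$ and $E(r)=\|\nabla z\|_{L^2(\Omega_r(x))}$. G\aa rding's inequality gives $\|\nabla z\|_2\le CK'$. Compare $z$ with the local solution for $\cL$ that has the same boundary values on $\partial\Omega_R(x)$. By \eqref{sob},
\[
E(r)\le C\big[(r/R)^{\frac m2-1+\alpha'}+R^\sigma\big]E(R)+CKR^{\frac m2-1+\sigma}+CR^{2\sigma-1}\|z\|_{L^2(\Omega_R(x))}.
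\]
Fix $0<\nu<\min\{\alpha',\sigma\}$ with $m/(2\nu)$ not an integer. Suppose that $\|z\|_{L^2(\Omega_R(x))}\le CK'R^\lambda$ for all $x,R$ and some $\lambda\in[0,m/2)$, as is true for $\lambda=0$. Then $E(r)\le CK'r^{\lambda-1+\nu}$. This is trivial if the exponent is nonpositive, and otherwise follows from the iteration lemma. Apply Poincar\'e's inequality and Campanato's theorem to the zero extension of $z$. If $\lambda+\nu<m/2$, the supposition holds with $\lambda+\nu$ in place of $\lambda$. If $\lambda+\nu>m/2$, we get $\|z\|_\infty\le CK'$. Finitely many steps suffice. For the last assertion take $z=y-g$ and $F=-\cL g$.
\end{proof}

The last lemma concerns the averaged Green function of $L$; compare \cite{GW}. When we work in a subdomain $U$, we let $\delta$ be the distance to $\partial U$ and put
\[
S_i=\{x\in U:2^{-i-1}<\delta(x)\le2^{-i}\},\qquad i\in\mathbb Z.
\]

\begin{lemma}\label{green}
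Let $U$ be as in Lemma \ref{scalar}, $x_0\in S_j$, $d=\delta(x_0)$ and $B=B_{d/4}(x_0)$. Let $G\in H^1_0(U)$ solve $LG=|B|^{-1}1_B$. Then
\begin{gather}
0<G(x)\le Cd^\alpha(d+|x-x_0|)^{2-m-\alpha},\label{G1}\\
\int_{S_i}\Big(4^iG+\frac{|\nabla G|^2}G\Big)\le C\min\{1,2^{-\alpha(j-i)}\}.\label{G2}
\end{gather}
The constants depend on $U$ only through $c_0$.
\end{lemma}

\begin{proof}
Positivity follows from the strong maximum principle. Let $\hat x\in\partial U$ be nearest to $x_0$, and put $R=d+|x-x_0|$. Let $v\in H^1_0(U)$ solve $Lv=1_{B_{4R}(x_0)}$. Poincar\'e's inequality, which applies by \eqref{thick}, and the energy estimate give
\[
\|v\|_{L^2(U\cap B_{10R}(\hat x))}\le CR\|\nabla v\|_{L^2(U)}\le CR^{2+m/2}.
\]
Hence, by \eqref{bdry},
\[
\int_{U\cap B_{4R}(x_0)}G=|B|^{-1}\int_Bv\le C(d/R)^\alpha R^2 .
\]
The local boundedness estimate for $G$ in $U\cap B_{R/4}(x)$ now gives \eqref{G1}. The source contributes only when $|x-x_0|<d$, and then by at most $Cd^{2-m}$.

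Next put $t=2^{-i}$, and let $v\in H_0^1(U)$ solve $Lv=1_{\{\delta\le t\}}$. Its maximum $V$ is attained where $\delta\le t$. By \eqref{bdry}, $V\le CN^{-\alpha}(V+N^2t^2)$ for every $N\ge2$, so $V\le Ct^2$. Another application of \eqref{bdry} gives
\[
\int_{S_i}G\le|B|^{-1}\int_Bv\le Ct^2\min\{1,(d/t)^\alpha\}.
\]
This bounds the first term in \eqref{G2}.

For the second term, cover $S_i$ with bounded overlap by balls $W=B_{\delta(x)/20}(x)$, $x\in S_i$. If $4W\cap B=\emptyset$, the inequalities of Caccioppoli and Harnack give $\int_W|\nabla G|^2/G\le C4^i\int_WG$. These contributions are controlled by the bound just proved.

All other balls $W$ lie in $3B$, which meets $S_i$ only if $|i-j|\le2$. Testing the equation of $G$ with a cutoff equal to $1$ on $B$ gives $1\le Cd^{m/2-1}\|\nabla G\|_{L^2(U)}$. Together with \eqref{G1}, this yields
\[
cd^{2-m}\le\int_Ua\nabla G\cdot\nabla G=|B|^{-1}\int_BG\le Cd^{2-m}.
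\]
By the weak Harnack inequality, $G\ge cd^{2-m}$ on $3B$. Therefore $\int_{3B}|\nabla G|^2/G\le C$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We start with two estimates for the principal part under (H$_\omega$). The point of the first is that the oscillation of $T$ enters only through its square.

\begin{lemma}\label{key}
There is $\e_*>0$, depending only on $m,n$ and the bounds for $a$ and $P$, with the following property. Let $U$ be as in Lemma \ref{scalar}. Suppose that a matrix function $Q\in H^1_{\rm loc}(U)$ and a bounded sequence $(\e_i)$ satisfy
\begin{equation}\label{Q}
|Q-T|\le\min\{\e_*,\e_i\},\qquad|\nabla Q|\le2^i\e_i+|\nabla T_1|\qquad\text{on }S_i .
\end{equation}
Let $y\in H^1(U)\cap L^\infty(U)$ solve $\cL y=0$, with $|y|\le M$ on $\partial U$. Put
\[
M_i=\sup_{\delta\le2^{-i}}|y|^2,\qquad\mu_i=\mu(\min\{2^{-i},\diam U\}).
\]
Then for $x_0\in S_j$,
\begin{equation}\label{rec}
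|y(x_0)|^2\le C_1\Big[M^2+\sum_{i>j}\e_i^2M_i+\sum_{i\le j}2^{-\alpha(j-i)}(\e_i^2+\mu_i)M_i\Big],
\end{equation}
where $C_1$ depends on $U$ only through $c_0$.
\end{lemma}

\begin{proof}
Take $B$ and $G$ from Lemma \ref{green} and put $u=|y|^2$. The solution $h\in u+H^1_0(U)$ of $Lh=0$ satisfies $h\le M^2$ and $\int a\nabla h\cdot\nabla G=0$. Testing the equation of $G$ with $u-h$ and using Lemma \ref{holder}(a), we find
\begin{equation}\label{rep}
c|y(x_0)|^2\le|B|^{-1}\int_Bu\le M^2+\int_Ua\nabla u\cdot\nabla G .
\end{equation}
The functions $G$, $Q$ and $y$ are bounded, and $G\nabla Q\in L^2$ by Hardy's inequality. So $GQ^\top y\in H^1_0(U)$ is an admissible test function. Since $QP=I+(Q-T)P$, it gives
\[
c\int G|\nabla y|^2+\frac12\int a\nabla u\cdot\nabla G
\le C\int\Big[|Q-T|\big(G|\nabla y|^2+|y||\nabla y||\nabla G|\big)+G|\nabla Q||y||\nabla y|\Big].
\]
For small $\e_*$, Young's inequality absorbs every occurrence of $\nabla y$ on the right. Thus
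\[
\int a\nabla u\cdot\nabla G\le C\sum_i\e_i^2M_i\int_{S_i}\Big(\frac{|\nabla G|^2}G+4^iG\Big)+C\int uG|\nabla T_1|^2 .
\]
The sum is estimated by \eqref{G2}. Split the last integral over $B_{2^{-j}}(x_0)$ and the annuli $B_{2^{-i}}(x_0)\setminus B_{2^{-i-1}}(x_0)$, $i<j$. On the piece with index $i$ we have $u\le M_{i-1}$ and, by \eqref{G1}, $G\le C2^{-\alpha(j-i)}2^{i(m-2)}$. This piece contributes at most $C2^{-\alpha(j-i)}\mu_{i-1}M_{i-1}$. Now \eqref{rec} follows from \eqref{rep}.
\end{proof}

The assumption $y\in L^\infty$ will be removed by approximation. Let $\pi$ be the radial projection of $\R^n$ onto the closed ball of radius $M$, and let smooth functions $g_k$ tend to $g$ in $H^1(\Omega)$. The functions $\pi\circ g_k$ are Lipschitz and bounded by $M$. They converge weakly in $H^1$ to $\pi\circ g$, which has the same trace as $g$. The corresponding solutions of $\cL y=0$ are bounded by Lemma \ref{holder}(b), and they converge in $L^2$ to the solution with data $g$. Hence, to prove a bound in terms of $M$ and $\|y\|_2$, we may assume that
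\begin{equation}\label{wlog}
g\text{ is Lipschitz},\qquad|g|\le M\text{ in }\Omega,\qquad y\in L^\infty(\Omega).
\end{equation}

\begin{lemma}\label{growth}
Suppose that \eqref{Q} holds with $U=\Omega$, where $\e_i\le C_2\omega(2^{-i})$, $\e_i=0$ if $S_i=\emptyset$, and $\sum\e_i^2<\infty$. Then every $H^1$ solution of $\cL y=0$ with $|y|\le M$ on $\Gamma$ satisfies
\[
|y|\le C\exp\Big(C\sum_{i\ge j}\e_i^2\Big)(M+\|y\|_2)\qquad\text{on }S_j.
\]
The constant depends on $Q$ and $(\e_i)$ only through $C_2$.
\end{lemma}

\begin{proof}
Assume \eqref{wlog}. Put
\[
W_j=\prod_{i\ge j}(1+8C_1\e_i^2),\qquad X=\sup_iM_i/W_i<\infty.
\]
For large $i$ we have $W_i\le2W_{i+1}$, and so $C_1\e_i^2W_i\le(W_i-W_{i+1})/4$. Hence $C_1\sum_{i>j}\e_i^2W_i\le W_j/4$ for large $j$. Since $\omega(2^{-i})\to0$, we also have $W_i\le C2^{\alpha(j-i)/2}W_j$ for all $i\le j$. Therefore
\[
C_1\sum_{i\le j}2^{-\alpha(j-i)}(\e_i^2+\mu_i)W_i\le CW_j\sum_{i\le j}2^{-\alpha(j-i)/2}(\e_i^2+\mu_i)\le W_j/4
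\]
for large $j$. Both bounds hold for $j\ge j_0$, where $j_0$ depends only on the permitted quantities.

By \eqref{rec}, $|y|^2\le C_1M^2+XW_j/2$ on $S_j$ for $j\ge j_0$. For $j<j_0$, Lemma \ref{holder}(a) gives $|y|^2\le C\|y\|_2^2$ on $S_j$. The sequence $W_j\ge1$ is nonincreasing, so $X\le C(M^2+\|y\|_2^2)+X/2$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $y_0\in g+H^1_0(\Omega)$ solve $\cL y_0=0$. We first bound $y_0$, and then restore the lower order terms.

Under (H$_\omega$), extend $T_2$ to $\R^m$, keeping the modulus $C\omega$. Fix a standard mollifier $\varrho$ supported in the unit ball. For a $1$-Lipschitz function $\tau\ge0$, define
\[
T^{[\tau]}(x)=T_1(x)+\int T_2(x-\tau(x)\xi)\varrho(\xi)\,d\xi .
\]
The integral term has modulus $C\omega$, uniformly in $\tau$. Moreover,
\begin{equation}\label{moll}
|T^{[\tau]}-T|\le C\omega(\tau),\qquad|\nabla T^{[\tau]}|\le|\nabla T_1|+C\omega(\tau)/\tau\quad\text{where }\tau>0.
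\end{equation}

\emph{Step 1: $\|y_0\|_\infty\le CM$ under \eqref{dini}.}
Assume \eqref{wlog} for $y_0$. For a small fixed $h$, the matrix $Q=T^{[\min\{\delta,h\}]}$ satisfies \eqref{Q} with $\e_i=C\omega(2^{-i})$ on the nonempty layers. Lemma \ref{growth} gives $\|y_0\|_\infty\le C(M+\|y_0\|_2)$. It remains to prove $\|y_0\|_2\le CM$.

Cover $\Gamma$ by finitely many coordinate cylinders $Z_k$ of diameter at most $h'$. The sets $U_k=\Omega\cap Z_k$ are Lipschitz domains, and they satisfy \eqref{thick} with $c_0$ independent of $h'$. Let $w_k\in g+H^1_0(U_k)$ solve $\cL w_k=0$. It is bounded, by Lemma \ref{holder}(b) in $U_k$. Apply Lemma \ref{key} in $U_k$ with $Q=T^{[\delta_k]}$, where $\delta_k$ is the distance to $\partial U_k$. For small $h'$ we get
\[
\sup|w_k|^2\le C_1M^2+C\Big(\sum_{2^{-i}\le2h'}\omega(2^{-i})^2+\mu(h')\Big)\sup|w_k|^2 .
\]
Fix $h'$ so small that this gives $|w_k|\le CM$.

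Choose $\zeta_k\in C_c^\infty(Z_k)$ with $\sum\zeta_k=1$ near $\Gamma$, and put $w=\sum\zeta_kw_k$. We have $\delta\le C\delta_k$ on $\Omega\cap\operatorname{supp}\zeta_k$, and $\|\delta_k\nabla w_k\|_{L^2(U_k)}\le CM$ by Caccioppoli's inequality. Thus \eqref{cut} gives $\|\cL w\|_{H^{-1}}\le CM$. Since $y_0-w\in H_0^1(\Omega)$, we obtain $\|y_0-w\|_{H^1}\le CM$, and so $\|y_0\|_2\le CM$.

\emph{Step 2: $\|y_0\|_\infty\le C(M+\|g\|_{H^1})$ under \eqref{log}.}
Let $s=2^{-J}\le h$, where $h$ is small and fixed. We modify the system in the layer $\{\delta<2s\}$, replacing $T$ by
\[
T^s=T^{[\tau_s]},\qquad\tau_s=\min\{s,(2s-\delta)_+\}.
\]
The coefficients $a_{pq}(T^s)^{-1}$ satisfy (H$_\omega$) uniformly in $s$. Let $y^s$ solve the modified homogeneous system with data $g$. Then $\|y^s\|_{H^1}\le C\|g\|_{H^1}$.

Take $Q=T^{[\tau]}$ with $\tau=\max\{s,\min\{\delta,h\}\}$. It equals $T^s$ where $\delta\le s$. By \eqref{moll}, condition \eqref{Q} holds for $T^s$ if on the nonempty layers we set
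\[
\e_i=C\omega(2^{-i})\quad(i<J),\qquad\e_i=C2^{J-i}\omega(s)\quad(i\ge J).
\]
By concavity, $\e_i\le C\omega(2^{-i})$ in both ranges. For $1\le j<J$, Lemma \ref{growth} gives
\begin{equation}\label{ys}
|y^s|\le C\exp\big(CJ\omega(2^{-j})^2\big)(M+\|g\|_{H^1})\qquad\text{on }S_j .
\end{equation}

Put $z=y_0-y^s\in H^1_0(\Omega)$, and let $w\in H^1_0(\Omega)$ solve $\cL^*w=z$. The coefficients were changed on a set of measure at most $Cs$. With $b=1/2-1/p_0>0$, Lemma \ref{meyers} yields
\[
\|z\|_2^2=\langle\cL z,w\rangle\le C\int_{\{\delta<2s\}}|\nabla y^s||\nabla w|\le Cs^b\|g\|_{H^1}\|z\|_2 .
\]
Also $\cL z=0$ where $\delta>2s$. If $J\ge j+3$, Lemma \ref{holder}(a) gives $|z|\le C2^{jm/2-Jb}\|g\|_{H^1}$ on $S_j$. Choose $J=Nj$ with a fixed integer $N\ge\max\{4,m/(2b)\}$. Together with \eqref{ys}, this shows that for large $j$,
\[
|y_0|\le C\exp\big(Cj\omega(2^{-j})^2\big)(M+\|g\|_{H^1})\qquad\text{on }S_j .
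\]
The exponent is bounded by \eqref{log}. The remaining layers are covered by Lemma \ref{holder}(a).

\emph{Step 3: the same bound for $m=2$, without {\rm(H$_\omega$)}.}
The function $v=(|y_0|-M)_+$ belongs to $H^1_0(\Omega)$. By Lemma \ref{holder}(a) in $B_{\delta(x)/2}(x)$ and Hardy's inequality,
\[
|y_0(x)|\le C(M+\|v/\delta\|_2)\le C(M+\|g\|_{H^1}).
\]

\emph{Step 4: the lower order terms.}
The function $z=y-y_0\in H^1_0(\Omega)$ solves the equation in Lemma \ref{holder}(b) with $F=f-Dy_0-\bC\cdot\nabla y_0$. We claim that \eqref{F} holds with $K=C(\|f\|_{\theta/2}+\|y_0\|_\infty)$. For $f-Dy_0$ this follows from \eqref{sob} and H\"older's inequality, since $2/\theta+2/q_0=1$.

For the drift term, cover $\Omega_r(x)$ with bounded overlap by balls $W$ with centers $x_W\in\Omega_r(x)$ and radii $\min\{r,\delta(x_W)\}/4$. Put $\psi=|\nabla\varphi|+|\varphi|/\delta+|\varphi|/r$, so that $\|\psi\|_2\le C\|\nabla\varphi\|_2$. Caccioppoli's inequality for $y_0$ and \eqref{sob} give
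\[
\int_W|\bC||\nabla y_0||\varphi|\le C\|y_0\|_\infty\|\bC\|_{L^\theta(W)}|W|^{1/q_0}\|\psi\|_{L^2(W)} .
\]
Sum over $W$, using $1/\theta+1/q_0+1/2=1$ and $\sum|W|\le Cr^m$. This proves the claim.

Lemma \ref{holder}(b) now gives $\|y\|_\infty\le C(\|y_0\|_\infty+\|f\|_{\theta/2}+\|y\|_2)$, and Steps 1--3 yield both estimates. If the homogeneous problem has only the zero solution, the Fredholm alternative gives $\|z\|_2\le C\|F\|_{H^{-1}}\le CK$. The term $\|y\|_2$ is then unnecessary.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We first construct solutions in the half-plane $\Pi=\{(\xi,t):t>0\}$ that exhibit the exponential growth allowed by Lemma \ref{growth}.

\begin{lemma}\label{block}
There are absolute constants $\kappa,c,C>0$ with the following property. Let $0<2s\le r$ and $0<\omega(r)\le\kappa$. Then there are a smooth symmetric $2\times2$ matrix function $A$ on $\Pi$ and a solution $y\in C^\infty(\Pi)\cap C(\overline\Pi)$ of $\dv(A\nabla y)=0$ such that
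\begin{gather}
A=I\ \text{ unless }s<t<r,\qquad|A-I|+t|\nabla A|\le C\omega(t),\label{b1}\\
|y|\le C,\qquad t|\nabla y|\le C\min\{1,t/s\}^{2/3},\qquad|y|\ge c\ \text{ for }t\ge r,\label{b2}\\
|y(\xi,0)|\le C\exp\Big(-c\int_s^r\omega(t)^2\frac{dt}t\Big).\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
The number $\kappa$ will be fixed at the end. Until then, all constants are independent of it.

\emph{Step 1: a change of unknown.}
Identify the target $\R^2$ with $\mathbb C$. For a real function $\beta$ with $|\beta|\le1/2$ and a complex function $\Phi$, put
\[
Bv=v+i\beta\bar v,\qquad Av=v+i\beta e^{2i\operatorname{Im}\Phi}\bar v,\qquad y=e^\Phi .
\]
The real linear maps $A$ and $B$ are symmetric, with eigenvalues $1\pm\beta$. We have $A\,\partial_py=e^\Phi B\,\partial_p\Phi$. Hence $\dv(A\nabla y)=0$ is equivalent to
\begin{equation}\label{Phi}
\Delta\Phi=\mathcal N(\Phi):=-B^{-1}\Big[i\nabla\beta\cdot\nabla\bar\Phi+\sum_{p=1}^2(\partial_p\Phi)(B\,\partial_p\Phi)\Big].
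\end{equation}
The right side involves $\Phi$ only through its gradient.

\emph{Step 2: an approximate solution.}
Fix $0\le\chi\in C_c^\infty(1,2)$ with $\chi\not\equiv0$. Define $V(\xi,t)=V_0(t)+V_2(t)\cos2\xi$, where
\[
V_0(t)=-\frac12\int_t^\infty e^{-\tau}\chi\,d\tau,\qquad
V_2(t)=\frac14\int_t^\infty\sinh(2\tau-2t)\,e^{-2\tau}(e^\tau\chi)'\,d\tau .
\]
Then $V$ is bounded and Lipschitz on $\overline\Pi$, it vanishes for $t\ge2$, and
\[
\Delta V=\tfrac12e^{-t}\big[\chi'-\chi+(\chi'+\chi)\cos2\xi\big]=-\nabla(\chi(t)\cos\xi)\cdot\nabla(e^{-t}\cos\xi).
\]
Integration by parts gives $V_2(0)=-\frac12\int e^{-3\tau}\chi$. Therefore
\begin{equation}\label{sign}
V(\xi,0)\le-c_1,\qquad c_1:=\frac12\int(e^{-\tau}-e^{-3\tau})\chi\,d\tau>0 .
\end{equation}

Let $\Lambda=\kappa^{-3/2}\ge4$, $t_k=\Lambda^ks$ and $\e_k=\omega(t_k)\le\kappa$. Here $k\ge0$ runs over the finitely many indices with $2t_k\le r$. Put
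\[
\beta_k=\e_k\chi(t/t_k)\cos(\xi/t_k),\qquad\phi_k=\e_ke^{-t/t_k}\cos(\xi/t_k),\qquad u_k=\e_k^2V(\xi/t_k,t/t_k),
\]
and let $\beta,\phi,u$ be the respective sums over $k$. Then $\Delta\phi=0$ and $\Delta u=-\sum_k\nabla\beta_k\cdot\nabla\phi_k$.

We measure errors with a slowly varying majorant of the amplitudes, that is, a frequency envelope. Set
\[
\nu(\lambda)=\min\{\lambda,1/\lambda\}^{1/3},\qquad E(t)=\sum_k\e_k\nu(t/t_k),\qquad S(t)=\sum_{t_k\ge t}\e_k^2 .
\]
By the Cauchy--Schwarz inequality, $E(t)^2\le C\sum\e_k^2\nu(t/t_k)$. Hence
\begin{equation}\label{env}
E\le C\kappa,\qquad E(\tau)\le\frac{E(t)}{\nu(\tau/t)},\qquad\int_t^\infty E(\tau)^2\frac{d\tau}\tau\le C(S(t)+1).
\end{equation}
Termwise estimates give
\begin{equation}\label{size}
|\beta|+t|\nabla\beta|+t|\nabla\phi|\le CE,\qquad t|\nabla u|\le CE^2 .
\end{equation}
The functions $\beta_k$ have disjoint supports. On the support of $\beta_k$ we have, for $j\ne k$,
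\[
t|\nabla\phi_j|\le\e_j\nu(t/t_j)^3\le C\Lambda^{-2/3}\e_j\nu(t/t_j).
\]
Since $\Lambda^{-2/3}=\kappa$, it follows that
\begin{equation}\label{cross}
t^2|\Delta u+\nabla\beta\cdot\nabla\phi|\le C\kappa E^2 .
\end{equation}
Finally, \eqref{sign} gives $u_k\le\e_k^2(-c_1+Ct/t_k)$, and at most one term with $t_k<t$ is nonzero. Thus
\begin{equation}\label{uneg}
u(\xi,t)\le-c_1S(t)+C .
\end{equation}

\emph{Step 3: a right inverse of the Laplacian.}
Let $\mathcal X$ be the space of $\Psi\in C^1(\Pi;\mathbb C)$ that tend to $0$ as $t\to\infty$ and have finite norm
\[
\|\Psi\|=\sup_\Pi\ t|\nabla\Psi|/E(t)^2.
\]
By \eqref{env}, $|\Psi|\le C\|\Psi\|(S(t)+1)$, and $\mathcal X$ is a Banach space.

For $z=(\xi,t)$ and $w=(\xi',\tau)$ in $\Pi$, put $w_1=(\xi',-\tau)$, $w_2=(\xi',-2\tau)$ and
\[
\mathcal K(z,w)=\frac1{2\pi}\big(\log|z-w|-3\log|z-w_1|+2\log|z-w_2|\big).
\]
When $|z-w|\ge6\tau$, the terms of orders zero and one in the Taylor expansion about $w$ cancel. When $|z-w|<6\tau$, both $|z-w_1|$ and $|z-w_2|$ are comparable to $\tau$. In both cases,
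\[
|\mathcal K|\le\frac{C\tau^2}{|z-w|(\tau+|z-w|)},\qquad|\nabla_z\mathcal K|\le\frac{C\tau^2}{|z-w|(\tau+|z-w|)^2}.
\]
Let $F$ be continuous with $|F|\le E^2/t^2$, and put $\mathcal GF(z)=\int_\Pi\mathcal K(z,w)F(w)\,dw$. Since $E(\tau)^2\le C(r/\tau)^{2/3}$, this integral converges and is $O((r/t)^{2/3})$. The reflected poles lie outside $\Pi$, so $\mathcal GF\in C^1(\Pi)$ and $\Delta\mathcal GF=F$. With $z_0=(0,1)$, scaling and \eqref{env} give
\[
t|\nabla\mathcal GF(z)|\le CE(t)^2\int_\Pi\frac{\max\{\tau,1/\tau\}^{2/3}}{|z_0-w|(\tau+|z_0-w|)^2}\,dw\le CE(t)^2 .
\]
Thus $\|\mathcal GF\|\le C\sup_\Pi t^2|F|/E^2$.

\emph{Step 4: the exact solution.}
We seek $\Phi=\kappa(u+i\phi)+\Psi$, where $\Psi$ is a fixed point of
\[
\Psi\longmapsto\mathcal G\big[\mathcal N(\Phi)-\kappa\Delta u\big]
\]
in the ball $\|\Psi\|\le\kappa$. In this ball, \eqref{size} gives $t|\nabla\Phi|\le C\kappa E$ and $t|\nabla(\Phi-i\kappa\phi)|\le C\kappa E^2$. Since $|B^{-1}-I|\le CE$, we obtain
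\[
t^2|\mathcal N(\Phi)+\kappa\nabla\beta\cdot\nabla\phi|\le C(\kappa E^3+\kappa^2E^2)\le C\kappa^2E^2 .
\]
By \eqref{cross}, the image of $\Psi$ has norm at most $C\kappa^2$. For two elements of the ball,
\[
t^2|\mathcal N(\Phi)-\mathcal N(\tilde\Phi)|\le CE^3\|\Psi-\tilde\Psi\|\le C\kappa E^2\|\Psi-\tilde\Psi\|.
\]
So for small $\kappa$ the map is a contraction of the ball, and its fixed point satisfies $\|\Psi\|\le C\kappa^2$. The function $\Phi$ solves \eqref{Phi} and is smooth by interior regularity.

By \eqref{uneg}, after fixing $\kappa$ small enough,
\[
\operatorname{Re}\Phi\le-c_1\kappa S(t)+C\kappa^2S(t)+C\le-\tfrac12c_1\kappa S(t)+C .
\]
In particular $|y|\le C$. For $t\ge r$ we have $u=0$ and $|\Psi|\le C$, so $|y|\ge c$. For $t\le s$ we have $t|\nabla u|+t|\nabla\phi|\le Ct/s$ and $E^2\le C(t/s)^{2/3}$. This proves \eqref{b2}, and with it continuity up to $t=0$. Since $\omega$ is nondecreasing, $\int_s^r\omega^2\,dt/t\le(S(0)+1)\log(2\Lambda)$, which gives \eqref{b3}. Finally, \eqref{b1} holds because $t|\nabla\Phi|\le C$, and $\e_k\le\omega(t)$ on the support of $\beta_k$.
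\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Adding uncoupled Laplace equations reduces the proof to $n=2$. We shall choose $s_k,r_k\to0$ with $2s_k\le r_k$ and
\begin{equation}\label{div}
\int_{s_k}^{r_k}\omega(t)^2\frac{dt}t\ge k .
\end{equation}
In case (ii) this is possible with $r_k$ arbitrarily small. In case (i) we require in addition that $r_k=s_k^{2/3}$. This too is possible with $r_k$ arbitrarily small, because the integral is then at least $\frac13\omega(s_k)^2\log(1/s_k)$.

Let $A_k,y_k$ be given by Lemma \ref{block}, regarded as functions of $(x_1,x_m)$. Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$. Let $N\ge8$ be a constant to be determined, and put
\[
R_k=Nr_k,\qquad g_k(x)=\zeta(x/R_k)y_k(x).
\]
By \eqref{b2}, \eqref{b3} and \eqref{div},
\begin{equation}\label{gk}
\|g_k\|_{H^1}^2\le C\big(R_k^{m-2}+R_k^{m-1}/s_k\big),\qquad\max_\Gamma|g_k|\le Ce^{-ck}.
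\end{equation}
Choose the scales successively, with $r_1$ small and $r_{k+1}$ so small that
\[
R_{k+1}<s_k,\qquad\int_{\{0<x_m<r_{k+1}\}}|\nabla g_k|^2\le R_k^{m-2}.
\]

Set $A=I+\sum_k(A_k-I)$. The summands have disjoint supports, so $|A-I|\le C\omega(r_1)\le\eta$, and $A$ satisfies the inequality in \eqref{b1} with $t=x_m$. This implies $A\in C^\omega(\overline\Omega)$. Indeed, consider two points at distance $h$. If both have height at least $h$, use the gradient bound and the monotonicity of $\omega(t)/t$. Otherwise both have height at most $2h$, and the bound for $|A-I|$ applies.

Let $Y_k\in g_k+H^1_0(\Omega)$ solve $\dv(A\nabla Y_k)=0$. On the support of $g_k$ we have $A=A_k$, except where $x_m<r_{k+1}$. By \eqref{cut} for the matrix $A_k$, by \eqref{b2}, and by the choice of $r_{k+1}$,
\[
\|\nabla(Y_k-g_k)\|_2^2\le C\|\dv(A\nabla g_k)\|_{H^{-1}}^2\le CR_k^{m-2},
\]
where $C$ is independent of $N$ and $k$. Write $x=(x',x_m)$, and let
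\[
\Sigma_k=\{|x'|<R_k/4,\ r_k<x_m<2r_k\}.
\]
Integration along vertical segments from the boundary gives
\[
\frac1{|\Sigma_k|}\int_{\Sigma_k}|Y_k-g_k|^2\le\frac{Cr_k^2R_k^{m-2}}{r_kR_k^{m-1}}=\frac CN .
\]
But $|g_k|\ge c$ on $\Sigma_k$. For a sufficiently large fixed $N$, we conclude that $\|Y_k\|_\infty\ge c/2$ for all $k$. This proves (ii).

In case (i) we have $m\ge3$ and $R_k=Ns_k^{2/3}$, so \eqref{gk} also gives $\|g_k\|_{H^1}\to0$. Consider the Banach space of $H^1$ functions with continuous trace, normed by $\|g\|_{H^1}+\max_\Gamma|g|$. If every element produced a bounded solution, the solution operator into $L^\infty(\Omega)$ would be continuous by the closed graph theorem. The sequence $(g_k)$ contradicts this. Hence (i) holds.
\end{proof}

\section{An example}

We now construct the system in Theorem \ref{T3}. Again it is enough to take $n=2$. Write $r=|x|$ and $z=x_m/|x|$. For $\gamma\in\mathbb C$, put
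\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R(r)=e^{J\log r},\qquad N=J-\gamma I,\qquad N'=N+(m-2)I .
\]
Given a smooth symmetric positive definite matrix function $B(z)$, set
\begin{equation}\label{ansatz}
A(x)=R(r)B(z)R(r)^\top,\qquad y(x)=r^{-\gamma}R(r)U(z).
\end{equation}
Then $A$ has all the properties required of the coefficient matrix. We allow $U$ to take values in $\mathbb C^2$. In polar coordinates,
\[
\dv(A\nabla y)=r^{-\gamma-2}R(r)\big[\dv_{S^{m-1}}(B\nabla_{S^{m-1}}U)+N'BNU\big].
\]
With $w_0=(1-z^2)^{(m-3)/2}$ and $w_1=(1-z^2)w_0$, the equation to be solved is
\begin{equation}\label{ode}
(w_1BU')'+w_0N'BNU=0 .
\end{equation}

First we choose $B$. Fix a real $\gamma_0$ with $m/q<\gamma_0<(m-2)/2$, and for the moment take $\gamma=\gamma_0$. The vectors
\[
Ne_1=(-\gamma_0,1),\qquad N'^\top e_1=(m-2-\gamma_0,-1)
\]
are linearly independent. Hence there is a symmetric positive definite $K$ with $N'KNe_1\cdot e_1>0$. There is then a symmetric positive definite $H_1$ with $H_1e_1=N'KNe_1$. Choose an odd integer $\ell$ so large that
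\[
H:=\frac{H_1}{\ell(\ell+m-2)}\le K .
\]
Write $H=XX^\top$ and $K=X\diag(k_1,k_2)X^\top$, where $k_1,k_2\ge1$. Let $\langle\cdot\rangle$ denote the mean over a period. Choose $h_i\ge0$ with $\langle e^{h_i\cos}\rangle^2=k_i$, and put $b_i(z)=\sqrt{k_i}\,e^{h_i\cos z}$. Then $\langle b_i\rangle=k_i$ and $\langle1/b_i\rangle=1$. The matrices
\[
B_j(z)=X\diag\big(b_1(jz),b_2(jz)\big)X^\top
\]
are smooth and even. As $j\to\infty$, we have $B_j\rightharpoonup K$ and $B_j^{-1}\rightharpoonup H^{-1}$ weakly-$*$ in $L^\infty(0,1)$.

Next we find $\gamma$ and $U$. For bounded matrix functions $E,F$ on $[0,1]$, consider the matrix equation
\begin{equation}\label{volt}
\mathcal U(z)=I-\int_z^1\frac{E(s)}{w_1(s)}\int_s^1w_0(\tau)N'F(\tau)N\mathcal U(\tau)\,d\tau\,ds .
\end{equation}
Since $\int_s^1w_0\le w_1(s)$, the $k$th term of the iteration series is bounded by $C^k(1-z)^k/k!$. So \eqref{volt} has a unique continuous solution. It is entire in $\gamma$ and Lipschitz in $z$, with bounds that are uniform for bounded $E$, $F$ and $\gamma$.

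Let $\mathcal U_j$ correspond to $(E,F)=(B_j^{-1},B_j)$, and $\mathcal U_\infty$ to $(H^{-1},K)$. The columns of $\mathcal U_j$ solve \eqref{ode} with $B=B_j$. For fixed $\gamma$ we have $\mathcal U_j\to\mathcal U_\infty$ uniformly. Indeed, along any uniformly convergent subsequence, the inner integrals in \eqref{volt} divided by $w_1$ converge pointwise and boundedly. We can therefore pass to the limit in \eqref{volt} and use uniqueness. By the local bounds, the entire functions $d_j(\gamma)=\det\mathcal U_j(0)$ converge locally uniformly to $d_\infty(\gamma)=\det\mathcal U_\infty(0)$.

The limiting differential equation is
\begin{equation}\label{lim}
(w_1HU')'+w_0N'KNU=0 .
\end{equation}
Let $Z_\ell(z)$ be the zonal spherical harmonic of degree $\ell$ with $Z_\ell(1)=1$. At $\gamma=\gamma_0$, our choice of $H$ gives $\mathcal U_\infty e_1=Z_\ell e_1$. Since $Z_\ell$ is odd, $d_\infty(\gamma_0)=0$.

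At $\gamma=(m-2)/2$ we have $N'=-N^\top$. If $v\in\R^2$ and $U=\mathcal U_\infty v$ vanishes at $0$, then \eqref{lim} gives
\[
\int_0^1\big(w_1HU'\cdot U'+w_0KNU\cdot NU\big)\,dz=0 .
\]
As $N$ is invertible, $U=0$ and $v=0$. Hence $d_\infty\not\equiv0$. By Hurwitz's theorem, for some large $j$ the function $d_j$ has a zero $\gamma$ with
\begin{equation}\label{gam}
m/q<\operatorname{Re}\gamma<(m-2)/2 .
\end{equation}

Finally, fix these $j$ and $\gamma$, and let $B=B_j$. Take $v\ne0$ with $\mathcal U_j(0)v=0$, and extend $U=\mathcal U_jv$ to $[-1,1]$ as an odd function. Since $B$ is even, \eqref{ode} holds across $z=0$. As a function on $S^{m-1}$, $U$ is Lipschitz and solves the spherical system away from the two poles. The poles are removable because $m-1\ge2$, and $U$ is smooth by elliptic regularity.

Thus $y$ in \eqref{ansatz} solves $\dv(A\nabla y)=0$ in $\R^m\setminus\{0\}$, with
\[
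|y|=r^{-\operatorname{Re}\gamma}|U(z)|,\qquad|\nabla y|\le Cr^{-\operatorname{Re}\gamma-1}.
\]
By \eqref{gam}, $y\in H^1_{\rm loc}(\R^m)$ and $y\notin L^q$ near $0$. A point has zero capacity, so $y$ is a weak solution in all of $\R^m$. Since $A$ is real, the real and imaginary parts of $y$ are $\R^2$-valued solutions, and at least one of them is not in $L^q$ near $0$. This proves Theorem \ref{T3}.\qed

\end{document}
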